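\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}

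\begin{document}
\title[Signatures of orbit spaces as homotopy invariants]{Intersection cohomology and higher signatures of orbit spaces as equivariant homotopy invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{L00} Lott proved that the signature of a circle quotient is an equivariant homotopy invariant, and he raised the problem of finding a Novikov conjecture which accounts for this. We treat smooth actions of an arbitrary compact Lie group on closed orientable manifolds. We show that an equivariant map which is an isomorphism on ordinary rational homology induces an isomorphism on the rational intersection cohomology of the orbit spaces, for every perversity. If the orbit spaces are compatibly oriented Witt spaces, their signature operators have the same index. We deduce that the classical Novikov conjecture implies the equivariant homotopy invariance of the higher signatures of Witt orbit spaces, and of relative higher signatures when the Witt condition fails.
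\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{L00} Lott attached an integer $\sigma_{S^1}(M)$ to a circle action on a closed oriented manifold $M$ and proved that oriented $S^1$-homotopy equivalences preserve it. Suppose that the action is semi-free and that the codimension of the fixed point set is divisible by four. Then $M/S^1$ is a Witt space, and the work of Lott and of Orduz \cite{O18} gives
\begin{equation}\label{Eqn:Intro}
\sigma_{S^1}(M)=\sigma(M/S^1)=\ind(D^+).\tag{1}
\end{equation}
Here $\sigma$ is the signature of intersection cohomology, and $D^+$ is the signature operator of the quotient or Orduz's Dirac-Schr\"odinger perturbation of it. So the index of an operator on a singular space is preserved by maps which need not respect the singularities.

Lott's purpose was to understand the equivariant Novikov conjecture. He observed that the formulations of \cite{RW90} and \cite{BCH94} miss the signature of the quotient, even for free circle actions, and he asked for a good notion of equivariant higher signature. For circle actions he proposed one and conjectured its invariance. Leichtnam, Lott and Piazza \cite{LLP00} proved the corresponding statement for manifolds with boundary whose fundamental group is virtually nilpotent or hyperbolic.

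For a general compact Lie group $G$ the orbit space has singularities of arbitrary depth, and already the numerical signature presents a problem. Intersection cohomology is not a homotopy invariant. The invariance theorems for higher signatures of Witt spaces (\cite{ALMP12}, \cite{FM13}, \cite{BLM19}) require a stratified homotopy equivalence, whereas an equivariant map may send a free orbit to a fixed point. Lott's argument does not extend either: we will see that the first equality in \eqref{Eqn:Intro} fails for the two-dimensional torus (Example \ref{Ex:Torus}). We prove that invariance holds nevertheless, and for a class of maps much larger than the $G$-homotopy equivalences.

Throughout, a {\em $G$-manifold} is a closed, connected, orientable manifold with a smooth action of the compact Lie group $G$. The group may be disconnected, and we assume nothing about the isotropy groups. Coefficients are rational unless otherwise stated. For a continuous $G$-map $f:M\to M'$ we write $X=M/G$ and $X'=M'/G$, and we denote the induced map by $\bar f:X\to X'$. We call $f$ a {\em rational equivalence} if it induces an isomorphism $H_*(M)\to H_*(M')$. This includes Petrie's {\em pseudo-equivalences} \cite{P78}, the $G$-maps which are homotopy equivalences once the action is forgotten. Such maps can change the isotropy groups and the number of strata.

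\begin{THM}\label{THM1}
Let $f:M\to M'$ be a rational equivalence of $G$-manifolds. Then $\dim X=\dim X'$ and the following hold.
\begin{enumerate}
\item For every perversity $\bar p$, the map $f$ induces an isomorphism
\[
IH^*_{\bar p}(M'/G)\longrightarrow IH^*_{\bar p}(M/G).
\]
\item If $X$ and $X'$ are oriented and have no strata of codimension one, then $d=\deg\bar f$ is non-zero and these isomorphisms multiply the intersection pairings by $d$.
\item If moreover $X$ is a Witt space, then so is $X'$, and $\sigma(X)=\sigma(X')$ when $d>0$.
\end{enumerate}
\end{THM}

By Cheeger's Hodge theory (\cite{C80}, \cite{ALMP12}), $\sigma(X)$ is the index of the signature operator of a suitably scaled iterated conic metric. Thus the invariance of the index in \eqref{Eqn:Intro} holds for all compact Lie groups. For the zero perversity, part (1) is the rational form of the Conner conjecture (see \cite{Ol76}).

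The proof rests on a new description of the intersection complex of $M/G$. We regard Borel cohomology as a Bredon coefficient system on the orbits $G/S$, where $S$ runs over the tori in $G$, and we truncate this system with respect to a suitable $t$-structure. The resulting Bredon cohomology is $IH^*_{\bar p}(M/G)$ (Theorem \ref{Thm:Model}). It involves only the rational chains on the fixed point sets of tori, and these are controlled by the localization theorem. The indexing category is modelled on that of Quillen \cite{Q71}. The reduction to tori uses the acyclicity of $H/N_H(T)$, as in \cite{Ol76} and in Greenlees' work on toral cohomology theories \cite{G16}. For certain algebraic quotients, intersection cohomology has been extracted from Borel cohomology by degree conditions or by perverse filtrations; see Kiem \cite{K04} and P\u adurariu \cite{Pa21}. For circle quotients see also Hector and Saralegi \cite{HS93}.

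We turn to higher signatures. Let $\Gamma$ be a countable group and let $\nu:X'\to B\Gamma$ be continuous. We call a rational equivalence $f$ a {\em $\Gamma$-equivalence} if its lift to the induced $\Gamma$-coverings of $M$ and $M'$ is also a rational homology isomorphism. Every pseudo-equivalence has this property. By the {\em Novikov conjecture for $\Gamma$} we mean the rational injectivity of the $L$-theory assembly map. We write $L(X)$ for the Goresky-MacPherson $L$-class of an oriented Witt space (\cite{GM80}, \cite{S83}).

\begin{THM}\label{THM2}
Let $f:M\to M'$ be a $\Gamma$-equivalence. Suppose that $X$ and $X'$ are oriented Witt spaces and that $\deg\bar f>0$. Then their symmetric signatures agree in $L_*(\Q\Gamma)\otimes\Q$. If the Novikov conjecture holds for $\Gamma$, then
\[
\langle\bar f^*\nu^*\tau,L(M/G)\rangle=\langle\nu^*\tau,L(M'/G)\rangle
\qquad\text{for all }\tau\in H^*(B\Gamma).
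\]
\end{THM}

For trivial $G$ the last equality contains Novikov's original assertion. So the conjecture for Witt orbit spaces of all compact Lie groups reduces to the classical one.

Without the Witt condition there is still a relative $L$-class. Call $Z\subset X$ {\em exceptional} if it is a closed union of non-principal strata whose complement satisfies the Witt condition. If $X$ is oriented, one then has a class $L(X,Z)\in H_*(X,Z)$; see Section \ref{Sect:Kernel}. Let $\Lambda_1,\dots,\Lambda_r$, with $r\geq1$, be subgroups of $\Gamma$. Realize $B\Lambda=\bigsqcup_iB\Lambda_i$ as a subcomplex of $B\Gamma$, and let $\Pi$ be the fundamental group of the double $B\Gamma\cup_{B\Lambda}B\Gamma$.

\begin{THM}\label{THM3}
Let $X$ and $X'$ be oriented, with exceptional sets $Z$ and $Z'$, and let $\nu:(X',Z')\to(B\Gamma,B\Lambda)$ be continuous. Let $f:M\to M'$ be a $\Gamma$-equivalence which induces a map $(X,Z)\to(X',Z')$ of positive degree. If the Novikov conjecture holds for $\Pi$, then
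\[
\nu_*\bar f_*L(X,Z)=\nu_*L(X',Z')\quad\text{in }H_*(B\Gamma,B\Lambda).
\]
\end{THM}

There are natural choices of $Z$ and $Z'$ which every rational equivalence respects (Remark \ref{Rmk:Z}). The Novikov hypotheses in both theorems hold whenever $\Gamma$ embeds coarsely in Hilbert space. In particular they hold for linear, hyperbolic and amenable groups (Corollary \ref{Coro:Groups}).

Lott's higher signatures for circle actions contain a higher eta invariant of the fixed point set, defined under a spectral gap assumption. We make no such assumption and we do not study this term, so we do not claim his conjecture in that form.

\section{Orbit spaces and fixed points of tori}\label{Sect:Orbit}

This section fixes our conventions on intersection cohomology. It also contains the two facts about dimensions on which the paper depends (Lemma \ref{Lemma:Dim}).

\subsection{The intersection complex}\label{Sect:IC}

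Let $M$ be a $G$-manifold with orbit map $\pi:M\to X$, and put $n=\dim X$. The {\em strata} of $X$ are the components of the sets of constant orbit type. The principal stratum $X_0$ is open, dense and connected \cite[Chapter IV]{B72}, and $X$ has a triangulation compatible with the strata \cite{I83}. An {\em orientation} of $X$ means an orientation of $X_0$.

Let $x\in M$ have isotropy group $H$. Write the slice representation as $E_x\oplus V_x$, where $H$ acts trivially on $E_x$ and $V_x^H=0$. The orbit of $x$ has a basis of invariant neighborhoods, called tubes, of the form $G\times_H(E_x\oplus V_x)$. The quotient of a tube is $E_x\times V_x/H$, and it meets the stratum of $\pi(x)$ in $E_x\times\{0\}$. The codimension of this stratum is therefore
\begin{equation}\label{Eqn:c}
c(x)=n-\dim E_x=\dim V_x/H\leq\dim V_x .
\end{equation}

A {\em perversity} is a function $\bar p:\mathbb{N}_0\to\mathbb{N}_0$ with
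\[
\bar p(0)=\bar p(1)=\bar p(2)=0,\qquad \bar p(c)\leq\bar p(c+1)\leq\bar p(c)+1 .
\]
Let $j_k$ be the inclusion of the union of the strata of codimension $<k$ into the union of those of codimension $\leq k$. Deligne's complex and the intersection cohomology groups are
\[
\cP_{\bar p}=\tau_{\leq\bar p(n)}Rj_{n*}\cdots\tau_{\leq\bar p(1)}Rj_{1*}\Q_{X_0},
\qquad IH^*_{\bar p}(X)=H^*(X;\cP_{\bar p}).
\]
The cohomology sheaves of $\cP_{\bar p}$ are locally constant on the strata. There is a {\em unit} $e:\Q_X\to\cP_{\bar p}$ which is the identity over $X_0$. For a stratum $i:\Sigma\to X$ of codimension $c$, the complex $\cF=\cP_{\bar p}$ satisfies
\begin{align}
\mathcal{H}^j(i^*\cF)&=0\quad\text{for } j>\bar p(c),\label{Eqn:Supp}\\
\mathcal{H}^j(i^!\cF)&=0\quad\text{for } j\leq\bar p(c)+1,\text{ if } c>0.\label{Eqn:Cosupp}
\end{align}

\begin{lemma}[{cf.\ \cite[Section 3]{GM83}}]\label{Lemma:Ext}
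Let $\cF$ and $\mathcal{G}$ be bounded below complexes of sheaves on an open set $U\subset X$. If $\cF$ satisfies \eqref{Eqn:Supp} and $\mathcal{G}$ satisfies \eqref{Eqn:Cosupp}, then every morphism $\cF\to\mathcal{G}$ in the derived category of $U\cap X_0$ extends uniquely over $U$. In particular, the two conditions characterize $\cP_{\bar p}$ among the extensions of $\Q_{X_0}$.
\end{lemma}

\begin{proof}
Add the strata in order of increasing codimension. At each step apply $\Hom(\cF,-)$ to the triangle $i_*i^!\mathcal{G}\to\mathcal{G}\to Rj_*j^*\mathcal{G}$. The groups $\Hom(i^*\cF,i^!\mathcal{G}[k])$ vanish for $k\leq 1$ for degree reasons, so restriction is bijective.
\end{proof}

Let $\DD=R\mathcal{H}om(-,\omega)[-n]$ be shifted Verdier duality, where $\omega$ is the dualizing complex. Suppose that $X$ is oriented and that $\bar p(c)+\bar q(c)=c-2$ for $c\geq2$. On any open set which meets no stratum of codimension one, the orientation extends to an isomorphism \cite[Section 5]{GM83}
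\begin{equation}\label{Eqn:Beta}
\beta:\cP_{\bar p}\longrightarrow\DD\cP_{\bar q}.
\end{equation}
This defines the intersection pairing. Such an open set satisfies the {\em Witt condition} if $\cP_{\bar m}\to\cP_{\bar n}$ is an isomorphism over it. Here $\bar m(c)=\lfloor(c-2)/2\rfloor$ and $\bar n(c)=\lfloor(c-1)/2\rfloor$ for $c\geq2$.

\subsection{Toral pairs}

\begin{definition}
A {\em toral pair} is a pair $a=(S,F)$, where $S\subset G$ is a torus, possibly trivial, and $F$ is a connected component of $M^S$. Its {\em codimension} is
\[
c(a)=\min_{x\in F}c(x).
\]
We write $(S,F)\leq(S_1,F_1)$ if $S\subset S_1$ and $F_1\subset F$.
\end{definition}

The normal bundle of $F$ admits a complex structure, so $F$ is a closed orientable manifold. The pair $(1,M)$ has codimension zero.

\begin{lemma}\label{Lemma:Dim}
Let $a=(S,F)$ be a toral pair.
\begin{enumerate}
\item For every $x\in F$ we have $c(a)\leq c(x)\leq c(a)+\dim V_x^S$.
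\item The number $n-c(a)$ is the maximum of $\dim F_1-\dim N_G(S_1)/S_1$ over all toral pairs $(S_1,F_1)\geq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity component $C$ of the centralizer of $S$ acts on $F$. At a point $x\in F$ with isotropy group $H$ we have
\begin{equation}\label{Eqn:TF}
T_xF=(\mathfrak g/\mathfrak h)^S\oplus E_x\oplus V_x^S .
\end{equation}
The first summand is the image of $\mathfrak g^S$, so it is the tangent space of the orbit $Cx$. Thus the slice representation of the $C$-action is $E_x\oplus V_x^S$, with trivial action on $E_x$. Since $F$ is connected, $\dim F/C$ can be computed in any slice. This gives
\begin{equation}\label{Eqn:FC}
\dim E_x\leq\dim F/C\leq\dim E_x+\dim V_x^S .
\end{equation}
Choose $x_0\in F$ whose isotropy group $H_0$ is minimal under inclusion among those of the points of $F$. A vector of $V^S_{x_0}$ determines a point of $F$ in the slice, and the isotropy group of this point is contained in $H_0$. By minimality the vector is fixed by $H_0$, so it is zero. Hence $V^S_{x_0}=0$, and \eqref{Eqn:FC} shows that
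\[
\dim F/C=\dim E_{x_0}=\max_{x\in F}\dim E_x=n-c(a).
\]
Inserting this into \eqref{Eqn:FC} proves (1).

Let $a_1=(S_1,F_1)\geq a$, and let $C_1$ be the identity component of the centralizer of $S_1$. The orbits of $C_1$ in $F_1$ have dimension at most $\dim N_G(S_1)/S_1$. Therefore
\[
\dim F_1-\dim N_G(S_1)/S_1\leq\dim F_1/C_1=n-c(a_1)\leq n-c(a).
\]
Now take for $S_1$ a maximal torus of $H_0$ containing $S$, and for $F_1$ the component through $x_0$. Then $V_{x_0}^{S_1}=0$, and $(\mathfrak g/\mathfrak h_0)^{S_1}=\mathfrak g^{S_1}/\mathfrak s_1$ is the Lie algebra of $N_G(S_1)/S_1$. By \eqref{Eqn:TF} the left-hand side above equals $\dim E_{x_0}=n-c(a)$. This proves (2).
\end{proof}

We use Borel's localization theorem in the following form.

\begin{theorem}[{\cite[Chapter III]{H75}, \cite[Section 4]{Q71}}]\label{Thm:Smith}
Let a torus $S$ act smoothly, with finitely many orbit types, on manifolds $Y$ and $Y'$, which need not be compact or connected. If an $S$-map $Y\to Y'$ is a rational homology isomorphism, then so is $Y^S\to Y'^S$.
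\end{theorem}

\begin{coro}\label{Coro:Pairs}
A rational equivalence $f:M\to M'$ induces a bijection on toral pairs which preserves codimensions. Moreover, $\dim X=\dim X'$.
\end{coro}

\begin{proof}
By Theorem \ref{Thm:Smith} the maps $\pi_0(M^S)\to\pi_0(M'^S)$ are bijective. They are compatible with inclusions of tori, so they identify the ordered sets of toral pairs. Corresponding components are closed orientable manifolds with the same rational homology, hence of the same dimension. Now apply Lemma \ref{Lemma:Dim}(2), first to $(1,M)$ and then to a general pair.
\end{proof}

\section{A Bredon model for the intersection complex}\label{Sect:Model}

We now rebuild $\cP_{\bar p}$ from the toral pairs and their codimensions. We use Bredon cohomology \cite{B67} with coefficients in diagrams of complexes. Complexes are graded cohomologically, so singular chains lie in degrees $\leq0$.

\subsection{Coefficient systems}

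Identify $M^S$ with the space of $G$-maps $G/S\to M$. Let $\cO_M$ be the following topological category. Its objects are the toral pairs. The morphisms $(S,F)\to(S_1,F_1)$ are the $G$-maps $u:G/S\to G/S_1$ with $F_1\circ u\subset F$. A {\em coefficient system} is an object of the presentable stable $\infty$-category
\[
\operatorname{Fun}(\cO_M^{\mathrm{op}},\mathbf D(\Q)),
\]
where $\mathbf D(\Q)$ is the derived $\infty$-category of $\Q$. Colimits and equivalences are determined objectwise. We write $\Hom$ for morphisms in the homotopy category.

Let $Y$ be a $G$-space with a $G$-map to $M$. For $a=(S,F)$ let $Y^a\subset Y^S$ be the preimage of $F$, which is open and closed in $Y^S$. The singular chains $a\mapsto C_*(Y^a)$ form a coefficient system $\sC(Y)$. For an invariant subspace $Y_0$ we define $\sC(Y,Y_0)$ in the same way, and we set
\[
H^j(Y,Y_0;\sA)=\Hom(\sC(Y,Y_0),\sA[j]).
\]
If $G/S\to M$ is given by a point of $F$, then $(G/S)^b=\cO_M(b,a)$ for every $b$. The Yoneda lemma then gives $H^*(G/S;\sA)=H^*(\sA(a))$. The other orbits reduce to this case.

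\begin{lemma}\label{Lemma:Orbit}
Let $x\in M$ have isotropy group $H$, let $T$ be a maximal torus of $H$, and let $a=(T,F)$ be the toral pair with $x\in F$. Then
\[
H^*(Gx;\sA)\cong H^*(\sA(a))^W,\qquad W=N_H(T)/T,
\]
naturally in $\sA$.
\end{lemma}

\begin{proof}
Put $N=N_H(T)$. This group meets every component of $H$. Hence $H/N=H^0/N_{H^0}(T)$, which is rationally acyclic \cite[Chapter III]{H75}. It follows that $G/N\to G/H$ is a rational homology isomorphism. By Theorem \ref{Thm:Smith}, $\sC(G/N)\to\sC(G/H)$ is an equivalence.

Every torus in $N$ lies in $T$. So for every torus $S$ the map $(G/T)^S\to(G/N)^S$ is a principal covering with the finite group $W$. Consequently $\sC(G/N)$ is the system of homotopy coinvariants of $W$ on $\sC(G/T)$, and $H^*(G/N;\sA)=H^*(G/T;\sA)^W$.
\end{proof}

To a coefficient system $\sA$ we associate the presheaf of complexes
\[
\cS_\sA:U\longmapsto\operatorname{RHom}(\sC(\pi^{-1}U),\sA),\qquad U\subset X\text{ open}.
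\]
An open hypercover of $U$ induces one of each space $(\pi^{-1}U)^a$, and a space is weakly equivalent to the homotopy colimit of any open hypercover \cite{DI04}. Thus $\cS_\sA$ satisfies hyperdescent. It therefore defines an object of the derived category of sheaves on $X$ \cite[Section 2.1.2]{SAG}, with
\begin{equation}\label{Eqn:Sections}
H^*(U;\cS_\sA)=H^*(\pi^{-1}U;\sA),\qquad
\mathcal H^*(\cS_\sA)_{\pi(x)}=H^*(Gx;\sA).
\end{equation}
The second formula holds because a tube deformation retracts equivariantly onto its central orbit.

If $\widetilde X\to X$ is a covering, then $G$ acts on $\widetilde M=M\times_X\widetilde X$ with quotient $\widetilde X$. The construction is local, so applied to $\widetilde M\to M$ it produces the pullback of $\cS_\sA$. Omitting pullbacks from the notation, we have
\begin{equation}\label{Eqn:Cover}
H^*(\widetilde X;\cS_\sA)=H^*(\widetilde M;\sA).
\end{equation}

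\subsection{Truncation of the Borel system}

The endomorphisms of the object $(1,M)$ form the group $G$. Evaluation at this object takes coefficient systems to complexes with $G$-action, and it has a right adjoint. Let $\sB$ be the value of this adjoint on the trivial module $\Q$. By adjunction $\sB$ represents Borel cohomology:
\begin{equation}\label{Eqn:Borel}
H^*(Y,Y_0;\sB)=H^*_G(Y,Y_0).
\end{equation}

Given a perversity $\bar p$, let $\cU_{\bar p}$ be the full subcategory of the systems $\sA$ such that
\[
H^j(\sA(a))=0\quad\text{for all toral pairs $a$ and all } j>\bar p(c(a)).
\]
It is closed under colimits and extensions. It is presentable, being the inverse image of $\prod_a\mathbf D^{\leq\bar p(c(a))}(\Q)$ under the colimit-preserving evaluation functor. A subcategory with these properties is the connective part of a $t$-structure \cite[Proposition 1.4.4.11]{HA}. We obtain a canonical triangle
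\begin{equation}\label{Eqn:Triangle}
\sB^{\leq\bar p}\longrightarrow\sB\longrightarrow\sB^{>\bar p},
\end{equation}
in which $\sB^{\leq\bar p}\in\cU_{\bar p}$ and
\begin{equation}\label{Eqn:Orth}
\Hom(\sA,\sB^{>\bar p})=0\quad\text{for all }\sA\in\cU_{\bar p}.
\end{equation}

\begin{theorem}\label{Thm:Model}
The complex of sheaves associated with $\sB^{\leq\bar p}$ is canonically isomorphic to $\cP_{\bar p}$. In particular,
\[
IH^*_{\bar p}(M/G)\cong H^*(M;\sB^{\leq\bar p}).
\]
\end{theorem}

\begin{proof}
Denote this complex by $\cS$. We check the conditions of Lemma \ref{Lemma:Ext}.

{\em Low degrees.} For any $Y$ and any $j\leq0$ the system $\sC(Y)[-j]$ belongs to $\cU_{\bar p}$. By \eqref{Eqn:Borel}--\eqref{Eqn:Orth} it follows that
\begin{equation}\label{Eqn:Low}
H^j(Y;\sB^{\leq\bar p})=H^j_G(Y)\quad\text{for } j\leq0 .
\end{equation}
So $\cS$ has no cohomology in negative degrees, and the class $1\in H^0_G(M)$ identifies $\mathcal H^0(\cS)$ with $\Q_X$.

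{\em Condition \eqref{Eqn:Supp}.} Let $x$ and $a$ be as in Lemma \ref{Lemma:Orbit}. By that lemma the stalk of $\cS$ at $\pi(x)$ has no cohomology above degree $\bar p(c(a))$, and $\bar p(c(a))\leq\bar p(c(x))$. In particular $\cS|_{X_0}=\Q_{X_0}$.

{\em Condition \eqref{Eqn:Cosupp}.} Let $x$ have isotropy group $H$, and suppose that $c=c(x)>0$. Consider a tube and the complement in it of the stratum of $x$:
\[
Y=G\times_H(E_x\times V_x),\qquad Y_0=G\times_H\bigl(E_x\times(V_x\setminus\{0\})\bigr).
\]
By \eqref{Eqn:Sections}, the stalk of $\mathcal H^j(i^!\cS)$ at $\pi(x)$ is $H^j(Y,Y_0;\sB^{\leq\bar p})$. This group lies in an exact sequence
\begin{equation}\label{Eqn:Seq}
H^{j-1}(Y,Y_0;\sB^{>\bar p})\longrightarrow H^j(Y,Y_0;\sB^{\leq\bar p})\longrightarrow H^j_G(Y,Y_0).
\end{equation}
Let $j\leq\bar p(c)+1$. We show that both outer terms vanish.

By the Thom isomorphism, the right-hand term is $H^{j-\dim V_x}(BH;\mathfrak o)$, where $\mathfrak o$ is the orientation character of $V_x$. If $c\geq2$, then $j<c\leq\dim V_x$ by \eqref{Eqn:c}, and the term is zero. If $c=1$, then $j\leq1$, and only the case $j=\dim V_x=1$ remains. In that case $\mathfrak o$ is non-trivial because $V_x^H=0$, so $H^0(BH;\mathfrak o)=0$.

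For the left-hand term let $b=(S,F)$ be any toral pair. The space $Y^b$ is a vector bundle over $Gx\cap F$, with fibre $E_y\oplus V_y^S$ at the point $y$. The subspace $Y_0^b$ is the complement of the subbundle with fibres $E_y$. Lemma \ref{Lemma:Dim}(1) and the growth condition on $\bar p$ give
\[
\dim V_y^S\geq c-c(b)\geq\bar p(c)-\bar p(c(b)).
\]
By the Thom isomorphism, $\sC(Y,Y_0)(b)$ therefore has no cohomology above degree $\bar p(c(b))-\bar p(c)$. This holds trivially if $Gx\cap F$ is empty. Since $j-1\leq\bar p(c)$, we conclude that $\sC(Y,Y_0)[1-j]\in\cU_{\bar p}$. The left-hand term of \eqref{Eqn:Seq} now vanishes by \eqref{Eqn:Orth}.
\end{proof}

\begin{example}[Circle actions]
Let $G=S^1$ act non-trivially. At a fixed component $F$ of codimension $2m_F$ the system $\sB$ has the value $\Q[u]$, with $\deg u=2$, and $c(S^1,F)=2m_F-1$. In this case the truncation is computed objectwise, and \eqref{Eqn:Triangle} gives the exact sequence
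\[
\cdots\to IH^j_{\bar p}(M/S^1)\to H^j_{S^1}(M)\to\bigoplus_F\ \bigoplus_{2k>\bar p(2m_F-1)}H^{j-2k}(F)\to\cdots .
\]
\end{example}

\section{Invariance of intersection cohomology and of the signature}\label{Sect:Invariance}

Here we deduce Theorem \ref{THM1} from the model of Section \ref{Sect:Model}. We then compare the signature of the orbit space with Lott's invariant. Objects on $X'$ carry a prime.

\subsection{The comparison morphism}

Let $g:X\to X'$ be continuous. A morphism $\cP'_{\bar p}\to Rg_*\cP_{\bar p}$ is the same as a morphism $g^*\cP'_{\bar p}\to\cP_{\bar p}$. We call it {\em unital} if it carries $g^*e'$ to $e$.

\begin{theorem}\label{Thm:Compare}
A rational equivalence $f:M\to M'$ induces unital morphisms
\[
\phi_{\bar p}:\cP'_{\bar p}\longrightarrow R\bar f_*\cP_{\bar p},
\]
compatible with the natural morphisms for $\bar p\leq\bar q$. Let $\widetilde X'\to X'$ be a covering, with pullback $\widetilde X\to X$. If the lift $\tilde f:\widetilde M\to\widetilde M'$ is a rational homology isomorphism, then $\phi_{\bar p}$ induces an isomorphism
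\[
H^*(\widetilde X';\cP'_{\bar p})\longrightarrow H^*(\widetilde X;\cP_{\bar p}).
\]
\end{theorem}

\begin{proof}
The bijections $\pi_0(M^S)\to\pi_0(M'^S)$ are natural in $G/S$, so they identify $\cO_M$ with $\cO_{M'}$. By Corollary \ref{Coro:Pairs} this identification preserves $\cU_{\bar p}$, and hence the triangle \eqref{Eqn:Triangle}. For a $G$-space $Y$ over $M$, the system $\sC(Y)$ is the same whether it is formed over $M$ or over $M'$.

For each open $U'\subset X'$, the map $f$ sends $\pi^{-1}\bar f^{-1}U'$ to $\pi'^{-1}U'$. Applying $\operatorname{RHom}(\sC(-),\sB^{\leq\bar p})$ and Theorem \ref{Thm:Model}, we obtain $\phi_{\bar p}$. It is unital because \eqref{Eqn:Low} is natural. For $\bar p\leq\bar q$, the inclusion $\cU_{\bar p}\subset\cU_{\bar q}$ gives a morphism $\sB^{\leq\bar p}\to\sB^{\leq\bar q}$ over $\sB$. By Lemma \ref{Lemma:Ext} it induces the natural morphism of Deligne complexes. This proves the compatibility.

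By Theorem \ref{Thm:Smith}, $\tilde f$ is a rational homology isomorphism on the fixed point set of every torus. So $\sC(\widetilde M)\to\sC(\widetilde M')$ is an equivalence, and the last assertion follows from \eqref{Eqn:Cover}.
\end{proof}

Compatibility with duality requires nothing beyond unitality.

\begin{lemma}\label{Lemma:Isometry}
Let $X$ and $X'$ be oriented of dimension $n$, and let $g:X\to X'$ be continuous. Let $U'\supset X'_0$ be open, and assume that neither $U'$ nor $U=g^{-1}U'$ meets a stratum of codimension one. Define $d$ by $g_*[U]=d[U']$ in Borel-Moore homology. If $\psi_{\bar p}$ and $\psi_{\bar q}$ are unital morphisms for complementary perversities, then
\[
\DD\psi_{\bar q}\circ Rg_*\beta\circ\psi_{\bar p}=d\,\beta'\quad\text{over }U'.
\]
\end{lemma}

\begin{proof}
The composite is defined because $g$ is proper, so that $Rg_*$ commutes with $\DD$. Since $X_0'$ is connected, Lemma \ref{Lemma:Ext} shows that every morphism $\cP'_{\bar p}\to\DD\cP'_{\bar q}\cong\cP'_{\bar p}$ over $U'$ is a multiple of $\beta'$. To find the multiple, compose with $e'$ and $\DD e'$. The result lies in $\Hom(\Q_{U'},\DD\Q_{U'})=H_n^{BM}(U')$. For $\beta'$ it is $[U']$, as one sees on the principal stratum. In the same way $\DD e\circ\beta\circ e=[U]$. By unitality the left-hand side therefore gives $g_*[U]=d[U']$.
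\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
The dimensions agree by Corollary \ref{Coro:Pairs}, and (1) is Theorem \ref{Thm:Compare} for the trivial covering.

For the zero perversity the unit is an isomorphism, by the first two steps in the proof of Theorem \ref{Thm:Model}. So (1) says in this case that $\bar f^*:H^*(X')\to H^*(X)$ is bijective, and hence $d\neq0$. The rest of (2) is Lemma \ref{Lemma:Isometry} with $U'=X'$.

That lemma also shows that $d^{-1}\beta'^{-1}\circ\DD\phi_{\bar q}\circ R\bar f_*\beta$ is a left inverse of $\phi_{\bar p}$. The morphisms $\phi$ commute with change of perversity, and by duality so do these left inverses. Thus $\cP'_{\bar m}\to\cP'_{\bar n}$ is a retract of $R\bar f_*\cP_{\bar m}\to R\bar f_*\cP_{\bar n}$. If $X$ is a Witt space, the latter is an isomorphism, hence so is the former. The equality of signatures now follows from (2).
\end{proof}

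\begin{example}[Homology spheres]
Let $G$ act smoothly on a rational homology sphere $M$ with a fixed point $x$. Collapsing the complement of an invariant ball around $x$ gives a rational equivalence onto the linear sphere $S(T_xM\oplus\mathbb R)$. So the intersection cohomology of $M/G$ is determined by the single representation $T_xM$, whatever orbit types occur elsewhere in $M$.
\end{example}

\begin{remark}[Integer coefficients]
If $f$ is a $G$-homotopy equivalence, then Theorem \ref{THM1}(1) holds over $\Z$. To see this, use integral chains and let $S$ run over all closed subgroups of $G$. The proof of Lemma \ref{Lemma:Dim} applies with $S_1=H_0$ in its last step. Lemma \ref{Lemma:Orbit} is replaced by the Yoneda lemma, and the proof of Theorem \ref{Thm:Model} is otherwise unchanged. Theorem \ref{Thm:Smith} is not needed, since $f$ is a homotopy equivalence on every fixed point set.
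\end{remark}

\subsection{Comparison with Lott's signature}

Lott's definition makes sense for every $G$. Let $X^\infty\subset X$ be the set of orbits with infinite isotropy group, and suppose that $X\setminus X^\infty$ is a non-empty oriented orbifold of dimension $4k$. Let $\sigma_G(M)$ be the signature of the cup product form on $H^{2k}(X,X^\infty)$.

\begin{proposition}
A rational equivalence induces an isomorphism
\[
\bar f^*:H^*(X',X'^\infty)\longrightarrow H^*(X,X^\infty).
\]
Hence it preserves $\sigma_G$, provided that both signatures are defined and that $\bar f$ has positive degree.
\end{proposition}

\begin{proof}
By Lemma \ref{Lemma:Orbit}, the constant coefficient system $\Q$ gives the sheaf $\Q_X$. Let $\sA$ be its subsystem with value $\Q$ at $(1,M)$ and value zero elsewhere. By the same lemma, $\cS_\sA\to\Q_X$ identifies $\cS_\sA$ with the extension by zero of the constant sheaf on $X\setminus X^\infty$. Thus $H^*(X,X^\infty)=H^*(M;\sA)$, compatibly with $f$. Finally, $\sC(M)\to\sC(M')$ is an equivalence.
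\end{proof}

So $\sigma_G(M)$ and $\sigma(M/G)$ are both invariants. The next example shows that they are different ones.

\begin{example}[An action of the $2$-torus]\label{Ex:Torus}
Write the points of $\C P^2\times\C P^4$ as $([y],[u:z])$, with $y,z\in\C^3$ and $u\in\C^2$, normalized by $|y|^2=|u|^2+|z|^2=1$. Let $M$ be the set on which
\[
|z_i|^2+\tfrac14|y_i|^2\quad\text{does not depend on } i\in\{1,2,3\}.
\]
The torus $T=\{t\in(S^1)^3:t_1t_2t_3=1\}$ acts on $M$ by $z_i\mapsto t_iz_i$. With $\mu=\max_i|y_i|^2$ and $s=\min_i|z_i|^2$, we have on $M$
\begin{equation}\label{Eqn:Example}
|z_i|^2=s+\tfrac14(\mu-|y_i|^2),\qquad |u|^2=1-3s-\tfrac14(3\mu-1).
\end{equation}
In particular $u\neq0$ when $s=0$.

To see that $M$ is smooth, note that it is the zero set of a moment map for a second action of $T$, which rotates both $y$ and $z$. Suppose that $\xi\in\mathfrak t$ fixes a point of $M$ under this second action. If $s>0$, then all $\xi_i$ are equal. If $s=0$, then $\xi_i=0$ whenever $z_i\neq0$, and the other $\xi_i$ are equal, because the corresponding $y_i$ are non-zero. In both cases $\sum\xi_i=0$ forces $\xi=0$. So zero is a regular value, and $M$ is a closed oriented $10$-manifold.

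Let $P$ be the weighted projective plane with weights $(1,1,3)$. We claim that
\[
M/T\longrightarrow\C P^2\times P,\qquad([y],[u:z])\longmapsto([y],[u:z_1z_2z_3])
\]
is a homeomorphism. For fixed $y$, \eqref{Eqn:Example} shows that $|z_1z_2z_3|/|u|^3$ increases strictly from $0$ to $\infty$ with $s$. Moreover, the $T$-orbit of $z$ is determined by the $|z_i|$ and the product $z_1z_2z_3$. So the map is a continuous bijection of compact spaces, as claimed. In particular $M$ is connected and $X=M/T$ is a rational homology manifold. Hence $X$ is a Witt space, and $\sigma(X)=1$ for the complex orientation.

The isotropy group is infinite exactly when at least two of the $z_i$ vanish. Thus $X^\infty=K\times\C P^1$, where $\C P^1=\{[u:0]\}\subset P$ and $K\subset\C P^2$ is the set where $\mu$ is attained at least twice. The set $K$ has dimension three, and its complement is a disjoint union of three open polydiscs. So $H^4(K)=0$ and $H^2(\C P^2)\cong H^2(K)$. Let $a$ and $b$ generate $H^2(\C P^2)$ and $H^2(P)$. Then $ab$ restricts non-trivially to $X^\infty$, while $a^2$ and $b^2$ restrict to zero. The image of $H^4(X,X^\infty)$ in $H^4(X)$ is therefore spanned by $a^2$ and $b^2$, and it is a hyperbolic plane. We conclude that
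\[
\sigma_T(M)=0,\qquad\sigma(M/T)=1 .
\]
\end{example}

\section{The Novikov conjecture for orbit spaces}\label{Sect:Novikov}

The proofs of Theorems \ref{THM2} and \ref{THM3} follow the pattern of surgery theory. We split off a self-dual kernel which carries the difference of the $L$-classes, and Theorem \ref{Thm:Compare} shows that this kernel is globally acyclic. We first collect the results on Witt groups that we need.

\subsection{Witt groups of sheaves}

For a compact polyhedron $Y$, let $\mathbf D(Y)$ be the bounded derived category of complexes which are constructible for some PL triangulation. For a subpolyhedron $Z$, let $\mathbf D_Z(Y)$ consist of the complexes supported on $Z$. Extension by zero preserves constructibility, so $\mathbf D(Y)/\mathbf D_Z(Y)$ is a full subcategory of the derived category of $Y\setminus Z$. Let $W_n(Y,Z)$ be the Witt group of this quotient for the $n$-dimensional duality $\DD$. Its elements are represented by symmetric morphisms $\cF\to\DD\cF$ which are invertible over $Y\setminus Z$. We use the following results of Balmer \cite{Ba00} and Woolf \cite[Sections 3 and 5]{W08}.

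\begin{enumerate}
\item[(W1)] Let $\mathcal A$ be a $\Q$-linear triangulated category with duality, arising from a derived category, and let $\mathcal A_0$ be a thick subcategory stable under the duality. There is a natural exact sequence
\[
W_n(\mathcal A)\longrightarrow W_n(\mathcal A/\mathcal A_0)\overset{\partial}{\longrightarrow}W_{n-1}(\mathcal A_0).
\]
The map $\partial$ sends a symmetric morphism to its cone, with the induced form.
\item[(W2)] The groups $W_*(Y,Z)$ form a $4$-periodic homology theory, in which PL maps act by direct image. The coefficient group is $W(\Q)$ in degrees divisible by four, and zero otherwise.
\item[(W3)] The $L$-classes define an isomorphism of homology theories
\[
L:W_n(Y,Z)\otimes\Q\longrightarrow\bigoplus_{k\equiv n\ (4)}H_k(Y,Z).
\]
It sends the class of the intersection complex of a closed oriented Witt space to its $L$-class.
\end{enumerate}

Now let $\nu:Y\to B\Gamma$ classify a covering $\widetilde Y$. For $\cF\in\mathbf D(Y)$, let $C_\Gamma(\cF)$ be the complex of $\Q\Gamma$-modules of derived sections with compact support on $\widetilde Y$. Verdier duality on $\widetilde Y$ gives a pairing
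\[
C_\Gamma(\cF)\times C_\Gamma(\DD\cF)\longrightarrow\Q\Gamma[-n],\qquad
(s,t)\longmapsto\sum_{\lambda\in\Gamma}\langle\lambda s,t\rangle\lambda^{-1}.
\]
The complex $C_\Gamma(\cF)$ is perfect and the pairing is non-singular. Indeed, both statements are clear for complexes supported on a closed simplex, over which the covering is trivial, and such complexes generate $\mathbf D(Y)$. So $C_\Gamma$ preserves duality and induces the {\em symmetric signature}
\[
\sigma_\Gamma:W_n(Y)\longrightarrow L_n(\Q\Gamma),
\]
with values in the projective $L$-group. It commutes with direct images, and on the class of a closed oriented manifold it is the usual symmetric signature. After tensoring with $\Q$, neither the decoration nor the passage from $\Z\Gamma$ to $\Q\Gamma$ changes the $L$-groups. The rational assembly map sends $\nu_*L(N)$ to the symmetric signature of $N$, for every closed oriented manifold $N$ over $B\Gamma$. For these facts see \cite{R92}.

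We call $\cF$ {\em $\Gamma$-acyclic} if $H^*(\widetilde Y;\cF)=0$. These groups are the $\Q$-duals of the cohomology groups of $C_\Gamma(\DD\cF)$. By the non-singularity above, the condition is equivalent to $C_\Gamma(\cF)\simeq0$. Thus the $\Gamma$-acyclic complexes form a thick subcategory which is stable under $\DD$.

\begin{lemma}\label{Lemma:Novikov}
Let $w\in W_n(Y)$ be represented by a $\Gamma$-acyclic complex. Then $\sigma_\Gamma(w)=0$. If the Novikov conjecture holds for $\Gamma$, then $\nu_*L(w)=0$.
\end{lemma}

\begin{proof}
The first claim holds because $C_\Gamma$ annihilates the complex. Rational homology is spanned by the fundamental classes of closed stably parallelizable manifolds. By (W3), $W_n(Y)\otimes\Q$ is therefore spanned by classes of closed manifolds of dimension congruent to $n$ modulo four. On these classes, and hence on all classes, $\sigma_\Gamma\otimes\Q$ is the composite of $\nu_*L$ with the assembly map. The second claim follows from the injectivity of the latter.
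\end{proof}

\subsection{The kernel of a $\Gamma$-equivalence}\label{Sect:Kernel}

Let $X$ be oriented, let $Z$ be an exceptional set, and put $\cP=\cP_{\bar n}$. By \eqref{Eqn:Cosupp}, on a stratum of codimension $c>0$ the stalks of $\DD\cP$ lie in degrees at most $c-2-\bar n(c)\leq\bar n(c)$. By Lemma \ref{Lemma:Ext}, the inverse of the orientation isomorphism over $X_0$ extends uniquely to a morphism
\[
\gamma:\DD\cP\longrightarrow\cP
\]
on all of $X$. Uniqueness shows that $\gamma$ is symmetric and that it is inverse to $\beta$ over $X\setminus Z$. It thus defines a class $\Delta(X,Z)\in W_n(X,Z)$, and we set
\[
L(X,Z)=L(\Delta(X,Z))\in H_*(X,Z).
\]
For $Z=\emptyset$ this is $L(X)$, and $\sigma_\Gamma(\Delta(X))$ is the symmetric signature meant in Theorem \ref{THM2}.

\begin{remark}\label{Rmk:Z}
If $G$ is connected and the principal isotropy groups are finite, then $X\setminus X^\infty$ is an oriented orbifold, so $X^\infty$ is exceptional. Every $G$-map sends $X^\infty$ to $X'^\infty$. For a non-trivial circle action the link of a fixed component is a weighted projective space. So one may take the smaller set formed by the fixed components of codimension $2$ modulo $4$. Rational equivalences respect this set by Corollary \ref{Coro:Pairs}.
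\end{remark}

\begin{proposition}\label{Prop:Kernel}
Let $X$ and $X'$ be oriented, with exceptional sets $Z$ and $Z'$. Let $f$ be a $\Gamma$-equivalence which induces a map $(X,Z)\to(X',Z')$ of degree $d>0$. Then there are a $\Gamma$-acyclic complex $\cK\in\mathbf D(X')$ and a symmetric morphism $\gamma_\cK:\DD\cK\to\cK$, invertible over $X'\setminus Z'$, whose class $\kappa$ satisfies
\[
\bar f_*\Delta(X,Z)-\Delta(X',Z')=\kappa\quad\text{in }W_n(X',Z')\otimes\Q .
\]
\end{proposition}

\begin{proof}
The complex $R\bar f_*\cP$ need not be constructible, so we first replace $\bar f$ by a simplicial map. Triangulate $X$ and $X'$ compatibly with the strata, and let $g$ be a simplicial approximation of $\bar f$ on a subdivision of $X$. Let $h:X\times[0,1]\to X'$ be the linear homotopy from $h_0=\bar f$ to $h_1=g$. It is a homotopy of pairs. For $t<1$ the point $h_t(x)$ stays in the open simplex which contains $\bar f(x)$. So $h^*\cP'$ has constant cohomology sheaves on $\{x\}\times[0,1)$, and its cohomology with compact support there is zero. By proper base change, the first of the two restriction morphisms
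\[
g^*\cP'\longleftarrow R\mathrm{pr}_{X*}h^*\cP'\longrightarrow\bar f^*\cP'
\]
is an isomorphism. Invert it and compose with $\phi_{\bar n}$. This gives a unital morphism $\psi:\cP'\to Rg_*\cP$. When the coverings of $X$ induced by $\bar f$ and by $g$ are identified along $h$, the morphisms $\psi$ and $\phi_{\bar n}$ induce the same map $H^*(\widetilde X';\cP')\to H^*(\widetilde X;\cP)$. By Theorem \ref{Thm:Compare} this map is bijective.

Complete $\psi$ to a triangle in $\mathbf D(X')$ and define $\gamma_\cK$ by
\[
\cP'\overset{\psi}{\longrightarrow}Rg_*\cP\overset{q}{\longrightarrow}\cK,\qquad
\gamma_\cK=q\circ Rg_*\gamma\circ\DD q .
\]
Then $\cK$ is $\Gamma$-acyclic and $\gamma_\cK$ is symmetric.

We now work over $U'=X'\setminus Z'$. Since $g^{-1}U'$ does not meet $Z$, the morphism $Rg_*\gamma$ has an inverse $b=Rg_*\beta$ there. Lemma \ref{Lemma:Isometry}, whose proof uses the morphisms only over $U'$, gives $\DD\psi\circ b\circ\psi=d\beta'$. Hence $\rho=(d\beta')^{-1}\circ\DD\psi\circ b$ is a left inverse of $\psi$, and
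\[
(\rho,q):Rg_*\cP\longrightarrow\cP'\oplus\cK
\]
is an isomorphism over $U'$. We compute
\[
\rho\, b^{-1}\DD\rho=d^{-1}\gamma',\qquad
\rho\, b^{-1}\DD q=(d\beta')^{-1}\DD(q\psi)=0,\qquad
q\,b^{-1}\DD q=\gamma_\cK .
\]
So over $U'$ the form $Rg_*\gamma$ is the orthogonal sum of $d^{-1}\gamma'$ and $\gamma_\cK$. In particular $\gamma_\cK$ is invertible there. Since $d$ is a sum of four rational squares, four copies of $d^{-1}\gamma'$ are isometric to four copies of $\gamma'$. The formula follows, because $g_*=\bar f_*$ by (W2).
\end{proof}

\subsection{The Witt case}

\begin{proof}[Proof of Theorem \ref{THM2}]
Apply Proposition \ref{Prop:Kernel} with $Z=Z'=\emptyset$. The class $\kappa\in W_n(X')$ is represented by a $\Gamma$-acyclic complex. By Lemma \ref{Lemma:Novikov} we have $\sigma_\Gamma(\kappa)=0$, which is the first assertion. If the Novikov conjecture holds for $\Gamma$, the same lemma gives
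\[
\nu_*\bar f_*L(X)-\nu_*L(X')=\nu_*L(\kappa)=0.\qedhere
\]
\end{proof}

\begin{remark}
For a semi-free circle action which satisfies the Witt condition, $L(M/S^1)$ is represented by the $L$-form of the quotient metric \cite[Section 2.3]{L00}. The numbers in Theorem \ref{THM2} are then the integrals of this form against classes from $B\Gamma$. So these integrals are invariant by themselves, with no assumption on the cohomology or the fundamental group of the fixed point set.
\end{remark}

\subsection{The non-Witt case}

Here the kernel has a boundary along $Z'$. We remove it by doubling, as is customary for manifolds with boundary.

\begin{proof}[Proof of Theorem \ref{THM3}]
The maps $\Lambda_i\to\Gamma$ are injective. Hence $B\Gamma\cup_{B\Lambda}B\Gamma$ is a model for $B\Pi$, and both copies of $\Gamma$ embed in $\Pi$. Let $Y=X'\cup_{Z'}X'$, with inclusions $i_1,i_2:X'\to Y$, and let $\nu_Y:Y\to B\Pi$ be the double of $\nu$. Let $\mathcal A\subset\mathbf D(Y)$ consist of the $\Pi$-acyclic complexes, and let $\mathcal A_0\subset\mathcal A$ consist of those supported on $Z'$.

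Take $\cK$, $\gamma_\cK$ and $\kappa$ from Proposition \ref{Prop:Kernel}. Over each copy of $X'$, the $\Pi$-covering is a disjoint union of copies of the $\Gamma$-covering. So $i_{1*}\cK$ and $i_{2*}\cK$ belong to $\mathcal A$, and $\gamma_\cK$ defines two classes $\kappa_1,\kappa_2\in W_n(\mathcal A/\mathcal A_0)$. The cone of $\gamma_\cK$, with its form, is supported on $Z'$, where $i_1$ and $i_2$ agree. Therefore $\partial\kappa_1=\partial\kappa_2$. By (W1) the difference $\kappa_1-\kappa_2$ lifts to $W_n(\mathcal A)$. Let $w\in W_n(Y)$ be the image of a lift. By Lemma \ref{Lemma:Novikov} for the group $\Pi$,
\[
\nu_{Y*}L(w)=0\quad\text{in }H_*(B\Pi).
\]
The image of $w$ in $W_n(Y,i_2X')\cong W_n(X',Z')$ is $\kappa$. Likewise, by excision, the homology of $B\Pi$ relative to the second copy of $B\Gamma$ is $H_*(B\Gamma,B\Lambda)$. The naturality of $L$ now gives $\nu_*L(\kappa)=0$ in this group. By Proposition \ref{Prop:Kernel} this is the assertion.
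\end{proof}

\begin{coro}\label{Coro:Groups}
If $\Gamma$ embeds coarsely in Hilbert space, then the conclusions of Theorems \ref{THM2} and \ref{THM3} hold with no further hypothesis on $\Gamma$ or on the subgroups $\Lambda_i$. This applies to all countable linear, hyperbolic and amenable groups.
\end{coro}

\begin{proof}
The group $\Pi$ is built from two copies of $\Gamma$ by one amalgamated product and finitely many HNN extensions. These operations preserve coarse embeddability \cite{DG03}, and coarsely embeddable groups satisfy the Novikov conjecture \cite{STY02}. Hyperbolic and amenable groups are well known to embed coarsely. For linear groups see \cite{GHW05}.
\end{proof}

\end{document}
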